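\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathrm{PP}}

\title{Heat semigroup Besov classes on Dirichlet spaces:\\ BV and Sobolev functions without heat kernel estimates}
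\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a conservative, strongly local Dirichlet form with a carr\'e du champ, we determine exactly when the heat semigroup Besov class $\B^{p,1/2}(X)$ equals $BV(X)$ (for $p=1$) or $W^{1,p}(X)$ (for $p>1$). Neither volume doubling nor a Poincar\'e inequality is assumed. One inclusion always holds, with the sharp Euclidean constant. The other holds if and only if the semigroup satisfies an $L^p$ pseudo-Poincar\'e inequality. This is automatic for $p\ge2$, follows for every $p$ from the weak Bakry-\'Emery condition alone, and can fail for each $p<2$. For $p>1$ it is also equivalent to an exact Bourgain-Brezis-Mironescu formula. On $\mathrm{RCD}(\kappa,\infty)$ spaces we obtain that formula for all $p\ge1$.
\end{abstract}

\tableofcontents

\section{Introduction}

On $\R^n$ the size of the gradient of a function can be recovered from the heat kernel. As $t\to0$, the quantity
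\begin{equation}\label{eq:N}
N_{p,t}(f)=\frac1{\sqrt t}\left(\int_X\int_X|f(x)-f(y)|^p\,p_t(x,dy)\,d\mu(x)\right)^{1/p}
\end{equation}
converges to an explicit constant $\gamma_p$ times $\|\nabla f\|_p$, or times the total variation of $f$ when $p=1$; see \cite{MPPP,GT}. Since \eqref{eq:N} involves only a semigroup, it makes sense on any Dirichlet space. Alonso-Ruiz, Baudoin, Chen, Rogers, Shanmugalingam and Teplyaev \cite{ABCRST1} introduced the Besov class $\B^{p,1/2}(X)$ of functions for which it is bounded in $t$. When the Dirichlet form comes with a gradient, one would like to know whether this class is the Sobolev or BV class defined by that gradient.

The same authors studied this question in \cite{ABCRST2} for strictly local spaces with a doubling measure and a $2$-Poincar\'e inequality. Their main result, \cite[Theorem 4.4]{ABCRST2}, is that $\B^{1,1/2}(X)=BV(X)$ under a weak Bakry-\'Emery condition. For $p>1$ they obtain $\B^{p,1/2}(X)=W^{1,p}(X)$ under the stronger pointwise condition $|\nabla P_tf|\le CP_t|\nabla f|$. Both proofs use two-sided Gaussian heat kernel bounds. Versions for small times are in \cite{AB21}, and doubling spaces with a $1$-Poincar\'e inequality are treated in \cite{MMS}. The exact limit of \eqref{eq:N} has been computed for smooth functions and H\"ormander operators \cite{ABCRST1}, for BV functions on Riemannian manifolds \cite{AB23}, for Sobolev functions on Carnot groups \cite{GT}, and for all $p\ge1$ on $\mathrm{RCD}(\kappa,N)$ spaces with $N<\infty$ \cite{BPP}. On weighted graphs, Alonso Ruiz, Baudoin and Chen \cite{ABC} recently bounded the analogue of \eqref{eq:N} by the discrete gradient, without curvature assumptions for $p\ge2$ and under a weak Bakry-\'Emery condition for $p\le2$. On a graph the reverse bound is immediate, because there is a smallest time step.

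In this paper we give a necessary and sufficient condition for the identification, for every $1\le p<\infty$, on any conservative strongly local Dirichlet space with a carr\'e du champ. Write $\|Df\|_p$ for the Sobolev seminorm, or the total variation if $p=1$. Theorem~\ref{thm:main} states that one always has
\[
\gamma_p\|Df\|_p\le\liminf_{t\to0}N_{p,t}(f),
\]
and that the reverse bound $\sup_tN_{p,t}(f)\le C\|Df\|_p$ is equivalent to the pseudo-Poincar\'e inequality
\[
\|f-P_tf\|_p\le K\sqrt t\,\|\nabla f\|_p .
\]
Equality of the two classes as sets is equivalent to the same inequality with a lower order term, and for $p>1$ it forces $N_{p,t}(f)\to\gamma_p\|Df\|_p$ for all $f\in L^p$. As a consequence, both identifications of \cite{ABCRST2} hold under the weak Bakry-\'Emery condition alone, and for $p\ge2$ even that condition is unnecessary.

Section~2 fixes the setting, and Section~3 collects what we need about the associated diffusion. Section~4 contains the main theorem and its proof. Two parts of that proof follow known lines: the upper bound for $p\ge2$ is a standard use of the Lyons-Zheng decomposition \cite{LZ} (see \cite{NPSS} for Markov chains), and the upper bound for $p=1$ is the level set argument of \cite{ABCRST2}. The main new points are the lower bound for $p<2$ and the upper bound for $1<p<2$. In Section~5 we extend the limit formulas of \cite{BPP} to $N=\infty$ and give three examples. They show that doubling and the $2$-Poincar\'e inequality do not suffice for any $p<2$, that neither the weak Bakry-\'Emery condition nor the $1$-Poincar\'e inequality is necessary, and that the restriction to $p>1$ in the limit formula cannot be removed.

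\section{Preliminaries}

\subsection{Dirichlet spaces with a carr\'e du champ, and standing assumptions}

Let $X$ be a Polish space with a $\sigma$-finite Borel measure $\mu$, and let $(\cE,\cF)$ be a symmetric Dirichlet form on $L^2(X,\mu)$ with generator $L$ and semigroup $P_t$. We refer to \cite{BH,FOT,MR} for the general theory. The following is in force throughout.

\begin{assumption}\label{ass}
\
\begin{itemize}
\item The form is strongly local, and regular or merely quasi-regular.
\item The energy measure of every $f\in\cF$ is absolutely continuous with respect to $\mu$.
\item The semigroup is conservative: $P_t1=1$.
\end{itemize}
\end{assumption}

\begin{example}
Assumption~\ref{ass} holds for:
\begin{itemize}
\item complete strictly local spaces with doubling and a $2$-Poincar\'e inequality \cite[Section 2]{ABCRST2};
\item stochastically complete weighted Riemannian and sub-Riemannian manifolds;
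\item $\mathrm{RCD}(\kappa,\infty)$ spaces \cite{AGS}, and the Wiener space with the Ornstein-Uhlenbeck form \cite{BH,MR}.
\end{itemize}
\end{example}

There is a linear map $\nabla:\cF\to L^2(X;\ell^2)$ such that $\nabla f\cdot\nabla g$ is the density of the mutual energy measure, normalized by $\cE(f,g)=\int_X\nabla f\cdot\nabla g\,d\mu$. It is obtained by applying the Gram-Schmidt process, at each point, to a countable dense subset of $\cF$. We use freely the chain rule and the fact that $\nabla f=0$ a.e.\ on each level set of $f$ \cite[Chapter I]{BH}. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(X)$, and $q$ for the exponent conjugate to $p$. The letter $Z$ denotes a standard Gaussian variable, and
\[
\gamma_p=\sqrt2\,(E|Z|^p)^{1/p},\qquad\text{so that }\gamma_1=2/\sqrt\pi .
\]

\subsection{BV, Sobolev and Besov classes}

Let $\cD$ be the space of bounded $f\in\cF$ with $\mu(\{f\ne0\})<\infty$, and let $\cD_p=\{f\in\cD:|\nabla f|\in L^p\}$. For $p\le2$ we have $\cD_p=\cD$.

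\begin{definition}
For $1\le p<\infty$ and $f\in L^p(X)$, set
\[
\|Df\|_p=\inf\Big\{\liminf_{n\to\infty}\|\nabla f_n\|_p\ :\ f_n\in\cD_p,\ f_n\to f\text{ in }L^p\Big\}
\]
and $\cS^p(X)=\{f\in L^p:\|Df\|_p<\infty\}$. We write $BV(X)=\cS^1(X)$, and $W^{1,p}(X)=\cS^p(X)$ for $p>1$.
\end{definition}

The seminorm $\|D\cdot\|_p$ is lower semicontinuous on $L^p$. Hence $\cS^p(X)$ is a Banach space with norm $\|f\|_p+\|Df\|_p$, and $\|D\int f_a\,da\|_p\le\int\|Df_a\|_p\,da$ for Bochner integrals in $L^p$. The truncations
\[
T_n(a)=\operatorname{sgn}(a)\min\{(|a|-1/n)_+,n\}
\]
map $\cF$ into $\cD$, and they show that $\|Df\|_p\le\|\nabla f\|_p$ for $f\in\cF\cap L^p$.

\begin{remark}\label{rem:same}
In the setting of \cite[Section 4]{ABCRST2} these are the expected classes. Multiplying by Lipschitz cutoffs gives $\|Du\|_p\le\|\nabla u\|_p$ for $u\in\cF_{\rm loc}\cap L^p$. Conversely, any $g\in\cD$ is the limit in $\cF$ of compactly supported Lipschitz functions $g_k$. The sets $\{|g_k|>1/n\}$ have measure bounded in $k$, so for $p\le2$ we get $T_ng_k\to T_ng$ in $L^p$ and $\limsup_k\|\nabla T_ng_k\|_p\le\|\nabla g\|_p$. Thus for $p\le 2$ one may relax from compactly supported Lipschitz functions, and $BV(X)$ and $\|Df\|_1$ are the BV class and the total variation of \cite{ABCRST2}. For $p\ge2$, weak compactness in $\cF$ gives $W^{1,p}(X)=\{f\in\cF_{\rm loc}\cap L^p:|\nabla f|\in L^p\}$, which is the definition used there. For $1<p<2$ we do not require $f\in\cF_{\rm loc}$. This change is needed already on $\R$, where $\B^{p,1/2}$ contains functions whose derivative is not locally square integrable.
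\end{remark}

\begin{definition}[\cite{ABCRST1}]
With $p_t(x,dy)$ the transition kernel of $P_t$ and $N_{p,t}$ as in \eqref{eq:N}, set $\|f\|_{p,1/2}=\sup_{t>0}N_{p,t}(f)$ and $\B^{p,1/2}(X)=\{f\in L^p:\|f\|_{p,1/2}<\infty\}$.
\end{definition}

Jensen's inequality and the triangle inequality give
\begin{equation}\label{eq:trivial}
\|f-P_tf\|_p\le\sqrt t\,N_{p,t}(f)\le2\|f\|_p .
\end{equation}
In particular each seminorm $N_{p,t}$ is continuous on $L^p$. Therefore a bound $N_{p,t}(f)\le A\|\nabla f\|_p+A'\|f\|_p$ on $\cD_p$ extends to $\cS^p(X)$, with $\|Df\|_p$ in place of $\|\nabla f\|_p$.

\subsection{Pseudo-Poincar\'e inequalities and the weak Bakry-\'Emery condition}

\begin{definition}
Let $K,K'\ge0$. The pseudo-Poincar\'e inequality $\PP_p(K,K')$ holds if, for all $g\in\cD_p$ and $t>0$,
\begin{equation}\label{eq:PP}
\|g-P_tg\|_p\le\sqrt t\,\big(K\|\nabla g\|_p+K'\|g\|_p\big).
\end{equation}
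The weak Bakry-\'Emery condition of \cite{ABCRST2} holds if there is $C_0$ such that, for all $\varphi\in\cF\cap L^\infty$ and $t>0$,
\begin{equation}\label{eq:wBE}
\|\nabla P_t\varphi\|_\infty\le C_0\,t^{-1/2}\|\varphi\|_\infty .
\end{equation}
\end{definition}

The next lemma is a well-known duality argument that goes back to Ledoux \cite{Ledoux}.

\begin{lemma}\label{lem:wBE}
Let $1\le p\le2$. Condition \eqref{eq:wBE} implies $\PP_p(K,0)$ with $K=K(p,C_0)$, and one can take $K=2C_0$ if $p=1$. If \eqref{eq:wBE} is assumed only for $t\le1$, then $\PP_p(K,2)$ holds.
\end{lemma}

\begin{proof}
Writing $P_t=P_{t-\eps}P_\eps$ extends \eqref{eq:wBE} to $\varphi\in L^2\cap L^\infty$. The spectral theorem gives $\|\nabla P_t\varphi\|_2\le t^{-1/2}\|\varphi\|_2$, so by interpolation $\|\nabla P_t\varphi\|_q\le Ct^{-1/2}\|\varphi\|_q$. Now apply H\"older's inequality to
\begin{equation}\label{eq:dual}
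\langle g-P_tg,\varphi\rangle=\int_0^t\int_X\nabla g\cdot\nabla P_s\varphi\,d\mu\,ds .
\end{equation}
For the last assertion use \eqref{eq:trivial} when $t>1$.
\end{proof}

\section{The diffusion and its short time behavior}

\subsection{Martingale decompositions}

Let $(\omega_t)_{t\ge0}$, with laws $\Pb_x$, be the diffusion associated with $\cE$. Under the $\sigma$-finite measure $\Pb=\int\Pb_x\,d\mu(x)$ it is stationary and reversible. We write $\E$ for integration against $\Pb$, and norms of path functionals are taken in $L^p(\Pb)$. Martingale inequalities hold on each event $\{\omega_0\in S\}$ with $\mu(S)<\infty$, and hence under $\Pb$ by monotone convergence.

Put $\Delta_tf=f(\omega_t)-f(\omega_0)$, so that $N_{p,t}(f)=t^{-1/2}\|\Delta_tf\|_p$. For $h\in L^2$,
\begin{equation}\label{eq:L2}
\|\Delta_th\|_2^2=2\langle h-P_th,h\rangle .
\end{equation}
Thus, as $t\downarrow0$, $N_{2,t}(h)^2$ increases to $2\cE(h,h)$ if $h\in\cF$ and to $\infty$ otherwise. Also
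\begin{equation}\label{eq:cont}
\lim_{t\to0}\|\Delta_th\|_r=0\qquad\text{for }h\in L^r,\ 1\le r<\infty .
\end{equation}
Indeed, \eqref{eq:L2} gives this for indicator functions, and simple functions are dense.

We use two classical results \cite[Theorems 5.2.2, 5.2.3 and 5.7.1]{FOT}. They carry over to quasi-regular forms by the transfer method \cite[Chapter VI]{MR}. The first is Fukushima's decomposition: for $g,h\in\cF$,
\begin{equation}\label{eq:Fuk}
\Delta_tg=M^g_t+A^g_t,\qquad [M^g,M^h]_t=2\int_0^t(\nabla g\cdot\nabla h)(\omega_s)\,ds,\qquad \E|A^g_t|^2=o(t)\ \text{ as }t\to0 .
\end{equation}
Here $M^g$ is a continuous square integrable martingale under $\Pb_x$ for a.e.\ $x$, and $[\cdot,\cdot]$ is the quadratic covariation. If $g\in\operatorname{dom}L$, then $A^g_t=\int_0^tLg(\omega_s)\,ds$. The second is the Lyons-Zheng decomposition
\begin{equation}\label{eq:LZ}
\Delta_tg=\tfrac12\big(M^g_t-M^g_t\circ\mathsf r_t\big)\qquad\Pb\text{-a.e.},
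\end{equation}
where $\mathsf r_t$ is the time reversal of paths on $[0,t]$, which preserves $\Pb$.

For $f\in L^2$, the martingale $U_s=P_{t-s}f(\omega_s)$, $0\le s\le t$, has a continuous version, and
\begin{equation}\label{eq:U}
d[U]_s=2|\nabla P_{t-s}f|^2(\omega_s)\,ds,\qquad d[U,M^g]_s=2(\nabla P_{t-s}f\cdot\nabla g)(\omega_s)\,ds .
\end{equation}
To see this, let $u_s=\sum_ia_i(s)h_i$ be a finite sum with $a_i\in C^1$ and $h_i\in\operatorname{dom}L$. By \eqref{eq:Fuk} and the product rule, $u_s(\omega_s)-\int_0^s(\partial_\tau+L)u_\tau(\omega_\tau)\,d\tau$ is a continuous martingale that satisfies \eqref{eq:U} with $u_s$ in place of $P_{t-s}f$. Such sums are dense in $C^1([0,t'];\operatorname{dom}L)$, which contains $s\mapsto P_{t-s}f$ when $t'<t$. Finally $U_{t'}\to U_t$ in $L^2(\Pb)$ as $t'\uparrow t$.

\subsection{Short time asymptotics for functions of finite energy}

\begin{lemma}\label{lem:CLT}
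Let $g\in\cF$. Every sequence of times tending to $0$ has a subsequence along which, for a.e.\ $x$, the law of $\Delta_tg/\sqrt{2t}$ under $\Pb_x$ converges weakly to the law of $|\nabla g|(x)Z$.
\end{lemma}

\begin{proof}
Let $h=|\nabla g|^2\in L^1$ and $\eps_t(x)=t^{-1}\int_0^t\E_x|\Delta_sh|\,ds$. By \eqref{eq:cont} and \eqref{eq:Fuk}, along a subsequence both $\eps_t(x)$ and $t^{-1}\E_x|A_t^g|^2$ tend to $0$ for a.e.\ $x$. For $\xi\in\R$, It\^o's formula applied to $s\mapsto\exp\big(i\xi M^g_s/\sqrt{2t}-\frac12\xi^2h(x)(1-s/t)\big)$ gives
\[
\big|\E_xe^{i\xi M^g_t/\sqrt{2t}}-e^{-\xi^2h(x)/2}\big|\le\tfrac12\xi^2\eps_t(x).
\]
L\'evy's continuity theorem completes the proof.
\end{proof}

\begin{proposition}\label{prop:core}
Let $1\le p<\infty$ and $g\in\cD_p$. Then $\lim_{t\to0}N_{p,t}(g)=\gamma_p\|\nabla g\|_p$. If $p\ge2$, then also $\|g\|_{p,1/2}\le C_p\|\nabla g\|_p$.
\end{proposition}

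\begin{proof}
For $r\ge2$ and a Borel set $F$, the Burkholder-Davis-Gundy inequality, Jensen's inequality and stationarity give
\[
\Big\|\int_0^t\one_F(\omega_s)\,dM^g_s\Big\|_r\le C_r\sqrt t\,\|\one_F\nabla g\|_r .
\]
With $F=X$ and \eqref{eq:LZ}, this proves the second assertion.

Let $r=\max\{p,2\}$, and use the estimate for $F=\{|\nabla g|\le R\}$ and for its complement. By \eqref{eq:LZ}, $\Delta_tg/\sqrt t$ is the sum of a term bounded in $L^{r+1}$ and a term that is small in $L^r$ for large $R$, uniformly in $t$. So $|\Delta_tg/\sqrt t|^p$ is uniformly integrable on events of bounded measure. Let $S=\{g\ne0\}$. By Lemma~\ref{lem:CLT}, the integral of $|\Delta_tg/\sqrt t|^p$ over $\{\omega_0\in S\}$ tends to $\gamma_p^p\|\nabla g\|_p^p$. The only other contribution comes from $\{\omega_0\notin S,\ \omega_t\in S\}$, whose measure tends to $0$ by \eqref{eq:cont}.
\end{proof}

\section{Comparison of the BV, Sobolev and Besov classes}

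\subsection{\texorpdfstring{$\B^{p,1/2}(X)=\cS^p(X)$}{The classes coincide} if and only if a pseudo-Poincar\'e inequality holds}

We can now state the main result. Recall that $\cS^p(X)$ is $BV(X)$ for $p=1$ and $W^{1,p}(X)$ for $p>1$, and that only Assumption~\ref{ass} is imposed.

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$.
\begin{enumerate}
\item We have $\B^{p,1/2}(X)\subset\cS^p(X)$, and for every $f\in L^p(X)$,
\begin{equation}\label{eq:lower}
\gamma_p\|Df\|_p\le\liminf_{t\to0}N_{p,t}(f).
\end{equation}
\item The following are equivalent:
\begin{itemize}
\item[(a)] $\B^{p,1/2}(X)=\cS^p(X)$ as sets;
\item[(b)] $\PP_p(K,K')$ holds for some $K,K'$;
\item[(c)] there is $C$ with $\|f\|_{p,1/2}\le C(\|Df\|_p+\|f\|_p)$ for all $f\in L^p$.
\end{itemize}
If $p>1$, they are also equivalent to
\begin{itemize}
\item[(d)] $\lim_{t\to0}N_{p,t}(f)=\gamma_p\|Df\|_p$ in $[0,\infty]$ for all $f\in L^p$.
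\end{itemize}
\item The following are equivalent:
\begin{itemize}
\item[(a$'$)] $\B^{p,1/2}(X)=\cS^p(X)$ with comparable seminorms;
\item[(b$'$)] $\PP_p(K,0)$ holds for some $K$;
\item[(c$'$)] there is $C$ with $\|f\|_{p,1/2}\le C\liminf_{t\to0}N_{p,t}(f)$ for all $f\in L^p$.
\end{itemize}
\item If $p\ge2$, all of these conditions hold.
\end{enumerate}
\end{theorem}

Condition (c$'$), often called weak monotonicity, is the hypothesis used in \cite[Theorem 1.1]{ABCRST1} to derive Sobolev inequalities from ultracontractivity. Before the proof we record what the theorem gives under the curvature condition of \cite{ABCRST2}.

\begin{corollary}\label{cor:wBE}
Assume the weak Bakry-\'Emery condition \eqref{eq:wBE}. Then $\B^{1,1/2}(X)=BV(X)$, and
\[
\frac2{\sqrt\pi}\|Df\|_1\le\liminf_{t\to0}N_{1,t}(f)\le\|f\|_{1,1/2}\le2C_0\|Df\|_1 .
\]
For every $p>1$, $\B^{p,1/2}(X)=W^{1,p}(X)$ with comparable seminorms, and (d) holds. If \eqref{eq:wBE} holds only for $t\le1$, the classes still coincide with comparable norms, and (d) still holds for $p>1$.
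\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:wBE} with Theorem~\ref{thm:main}. The constant $2C_0$ comes from Proposition~\ref{prop:up1} below.
\end{proof}

On $\R^n$ one can take $C_0=1/\sqrt\pi$, so both constants in the corollary are optimal. We prove the two inclusions of Theorem~\ref{thm:main} in Sections~\ref{sec:lower} and~\ref{sec:upper}, and assemble the proof in Section~\ref{sec:proof}.

\subsection{\texorpdfstring{$\B^{p,1/2}(X)\subset\cS^p(X)$}{The first inclusion}}\label{sec:lower}

Here we prove \eqref{eq:lower}. We have $T_nf\to f$ in $L^p$ and $N_{p,t}(T_nf)\le N_{p,t}(f)$. By lower semicontinuity we may therefore assume that $f$ is bounded and vanishes outside a set of finite measure. We may also assume that $\ell=\liminf_{t\to0}N_{p,t}(f)$ is finite, and we fix $t_j\to0$ with $N_{p,t_j}(f)\to\ell$.

\subsubsection{The case \texorpdfstring{$p\ge2$}{p at least 2}}

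The variable $\Delta_tf$ vanishes outside an event of measure at most $2\mu(\{f\neq0\})$. By H\"older's inequality $N_{2,t_j}(f)$ is bounded, so $f\in\cF$. Lemma~\ref{lem:CLT} and Fatou's lemma give $\gamma_p\|\nabla f\|_p\le\ell$, and \eqref{eq:lower} follows.

\subsubsection{The case \texorpdfstring{$p=1$}{p=1}}

We follow a time-dependent functional along the heat flow and bound its derivative from below by the Modica-Mortola trick. The function $\psi$ below is the noise sensitivity of a Gaussian half-space, familiar from Borell's theorem and its semigroup proof \cite{Borell,MN}. An estimate of a similar kind was proved by Neeman \cite{Neeman} on the torus and in Gauss space, using pointwise gradient bounds that are not available here. Let $\Phi$ be the distribution function of $Z$.

\begin{lemma}\label{lem:calib}
For $0<s\le t/2$ let $\vartheta_s(u)=\Phi\big(\sqrt{t/(t-s)}\,\Phi^{-1}(u)\big)$, $0\le u\le1$. If $\mu(F)<\infty$, then
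\[
N_{1,t}(\one_F)\ge\frac2{\sqrt\pi}\cdot\frac2t\int_0^{t/2}\|\nabla\vartheta_s(P_s\one_F)\|_1\,ds .
\]
\end{lemma}

\begin{proof}
Put $b=b(s)=\sqrt{s/(t-s)}\in(0,1]$, so that $1+b^2=t/(t-s)$. For $0<u<1$ and $z=\Phi^{-1}(u)$, define
\[
\psi(s,u)=\frac1\pi\int_0^{b}\frac{e^{-(1+r^2)z^2/2}}{1+r^2}\,dr .
\]
Differentiation gives
\[
\partial_u\psi=1-2\Phi(bz),\qquad \partial_u^2\psi=-2b\,e^{(1-b^2)z^2/2},\qquad \partial_s\psi=\frac{b'}{\pi(1+b^2)}\,e^{-(1+b^2)z^2/2},
\]
and $\vartheta_s'(u)=\sqrt{1+b^2}\,e^{-b^2z^2/2}$. Since $b(t/2)=1$ and $2bb'/(1+b^2)=1/(t-s)$, we obtain
\begin{equation}\label{eq:psi}
\psi(t/2,u)=u(1-u),\qquad \partial_s\psi\cdot(-\partial_u^2\psi)=\frac{\vartheta_s'(u)^2}{\pi t}.
\end{equation}

Let $u_s=P_s\one_F$. To stay away from the endpoints, fix $0<\eps<1/2$ and set
\[
v_s=\eps+(1-2\eps)u_s,\qquad I(s)=\int_X\big(\psi(s,v_s)-\psi(s,\eps)\big)\,d\mu .
\]
The integrand is the sum of $\partial_u\psi(s,\eps)(1-2\eps)u_s$ and a smooth function of $(s,u_s)$ that vanishes to second order at $u_s=0$. Moreover $\int u_s\,d\mu=\mu(F)$, and $s\mapsto u_s$ is $C^1$ in $L^2$ for $s>0$, with derivative $Lu_s$. We may therefore differentiate and integrate by parts:
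\[
I'(s)=\int_X\Big(\partial_s\psi(s,v_s)-\partial_s\psi(s,\eps)-\partial_u^2\psi(s,v_s)|\nabla v_s|^2\Big)\,d\mu .
\]
Both $\psi$ and $\partial_s\psi$ are decreasing functions of $|z|$, and $\eps\le v_s\le1-\eps$. Hence $I\ge0$ and the last integrand is nonnegative. By \eqref{eq:psi} and \eqref{eq:L2},
\[
\int_0^{t/2}I'(s)\,ds\le I(t/2)=(1-2\eps)^2\int_Xu_{t/2}(1-u_{t/2})\,d\mu\le\tfrac12\|\Delta_t\one_F\|_1 .
\]
Let $\eps\to0$. Fatou's lemma, the arithmetic-geometric mean inequality and \eqref{eq:psi} give
\begin{align*}
\tfrac12\|\Delta_t\one_F\|_1
&\ge\int_0^{t/2}\int_{\{0<u_s<1\}}\Big(\partial_s\psi(s,u_s)-\partial_u^2\psi(s,u_s)|\nabla u_s|^2\Big)\,d\mu\,ds\\
&\ge\frac2{\sqrt{\pi t}}\int_0^{t/2}\int_{\{0<u_s<1\}}\vartheta_s'(u_s)|\nabla u_s|\,d\mu\,ds .
\end{align*}
As $\nabla u_s=0$ a.e.\ outside $\{0<u_s<1\}$, this is the claim.
\end{proof}

For each $t$, the lemma provides $s\le t/2$ such that $g_t=\vartheta_s(P_s\one_F)\in\cF\cap L^1$ satisfies $\gamma_1\|\nabla g_t\|_1\le N_{1,t}(\one_F)$. The map $\vartheta_s$ is $\sqrt2$-Lipschitz and fixes $0$ and $1$, so $\|g_t-\one_F\|_1\le\sqrt2\|P_s\one_F-\one_F\|_1\to0$ as $t\to0$. This proves \eqref{eq:lower} for $\one_F$. For general $f$, let $F_a=\{f>a\}$ if $a>0$ and $F_a=\{f<a\}$ if $a<0$. Then $f=\int_\R\operatorname{sgn}(a)\one_{F_a}\,da$ and $N_{1,t}(f)=\int_\R N_{1,t}(\one_{F_a})\,da$. By Fatou's lemma,
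\[
\gamma_1\|Df\|_1\le\int_\R\gamma_1\|D\one_{F_a}\|_1\,da\le\ell .
\]

\subsubsection{The case \texorpdfstring{$1<p<2$}{1<p<2}}

Now $f$ need not belong to $\cF$, so Lemma~\ref{lem:CLT} does not apply to it. Instead we test $\Delta_tf$ against a variable built from a function that does belong to $\cF$.

\medskip\noindent\textbf{Step 1:} We find a candidate for the gradient. Let $U$ be the martingale in \eqref{eq:U}. By \eqref{eq:trivial}, $\|U_t-U_0\|_p\le2\|\Delta_tf\|_p$. Stationarity, the concavity of $a\mapsto a^{p/2}$ and the Burkholder-Davis-Gundy inequality give
\begin{equation}\label{eq:avg}
\frac1t\int_0^t\|\nabla P_sf\|_p^p\,ds\le\E\Big(\frac1t\int_0^t|\nabla P_{t-s}f|^2(\omega_s)\,ds\Big)^{p/2}\le C_pN_{p,t}(f)^p .
\end{equation}
The functions $f_t=t^{-1}\int_0^tP_sf\,ds$ belong to $\cF\cap L^p$ and tend to $f$ in $L^p$. By \eqref{eq:avg}, after passing to a subsequence, $\nabla f_{t_j}$ converges weakly in $L^p(X;\ell^2)$ to some $V$. Mazur's lemma yields $g_i\in\cF\cap L^p$ with $g_i\to f$ and $\nabla g_i\to V$ in $L^p$. Thus $\|Df\|_p\le\|V\|_p$, and it suffices to prove $\gamma_p\|V\|_p\le\ell$.

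\medskip\noindent\textbf{Step 2:} We construct the test variable. Fix $g=g_i$ and $R>1$. The set $S=\{1/R\le|\nabla g|\le R\}$ has finite measure. Put
\[
\sigma=\one_S/|\nabla g|,\qquad e=\sigma\nabla g,\qquad \rho=\one_S|\nabla g|^{p-1}.
\]
Let $\theta\in C_c^\infty(\R)$ be odd, and let $\Theta(r,a)=E\,\theta(a+\sqrt{1-r}\,Z)$ for $0\le r\le1$. This function has bounded derivatives, $\partial_r\Theta+\frac12\partial_a^2\Theta=0$, and $\Theta(0,0)=0$. For $0\le s\le t$ consider the martingale
\[
\beta_s=\frac1{\sqrt{2t}}\int_0^s\sigma(\omega_\tau)\,dM^g_\tau,\qquad\text{for which}\quad[\beta]_s=\frac1t\int_0^s\one_S(\omega_\tau)\,d\tau\le1 .
\]
By It\^o's formula,
\[
Y_t:=\rho(\omega_0)\Theta([\beta]_t,\beta_t)=\int_0^tH_s\,d\beta_s,\qquad H_s=\rho(\omega_0)\,\partial_a\Theta([\beta]_s,\beta_s).
\]
Since $\E_xY_t=0$ for a.e.\ $x$, we have $\E(Y_t\Delta_tf)=\E(Y_t(U_t-U_0))$. Define $h_{r,t}$ by $h_{r,t}(\omega_{rt})=\E(H_{rt}\mid\omega_{rt})$. Then \eqref{eq:U} gives
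\begin{equation}\label{eq:test}
\frac{\E(Y_t\,\Delta_tf)}{\sqrt t}=\sqrt2\int_0^1\int_Xh_{r,t}\;e\cdot\nabla P_{(1-r)t}f\,d\mu\,dr .
\end{equation}

\medskip\noindent\textbf{Step 3:} We let $t\to0$. Fix $r\in(0,1]$ and write $s=rt$. On the event $\{\omega_0\in S\}$, the three variables
\begin{equation}\label{eq:three}
[\beta]_s-r,\qquad \beta_s-\sigma(\omega_0)\frac{\Delta_sg}{\sqrt{2t}},\qquad \beta_s-\sigma(\omega_s)\frac{\Delta_sg}{\sqrt{2t}}
\end{equation}
tend to $0$ in measure. For the first, apply \eqref{eq:cont} to $\one_S$. For the second, use $\E|A^g_s|^2=o(t)$ and
\[
\E\Big|\beta_s-\sigma(\omega_0)\frac{M^g_s}{\sqrt{2t}}\Big|^2=\frac1t\int_0^s\E\big(|\Delta_\tau\sigma|^2\,|\nabla g|^2(\omega_\tau)\big)\,d\tau .
\]
The right side tends to $0$ by \eqref{eq:cont}, because $\sigma$ is bounded and $|\nabla g|^2$ is integrable. The third then follows from $\|\Delta_s\sigma\|_2\|\Delta_sg\|_2=o(\sqrt t)$.

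By \eqref{eq:three}, bounded convergence, and \eqref{eq:cont} applied to $\rho$,
\[
\Big\|H_s-\rho(\omega_s)\,\partial_a\Theta\Big(r,\sigma(\omega_s)\frac{\Delta_sg}{\sqrt{2t}}\Big)\Big\|_q\longrightarrow0 .
\]
By reversibility, the conditional expectation of the second term given $\omega_s=y$ is
\[
\rho(y)\,\E_y\,\partial_a\Theta\Big(r,-\sigma(y)\frac{\Delta_sg}{\sqrt{2t}}\Big).
\]
By Lemma~\ref{lem:CLT} this converges in $L^q(X)$ to $c_\theta\rho$, where $c_\theta=E\,\partial_a\Theta(r,\sqrt rZ)=E\,\theta'(Z)=E(Z\theta(Z))$. Thus $h_{r,t}\to c_\theta\rho$ in $L^q$ for each $r$. Since $\|h_{r,t}\|_q\le\|\theta'\|_\infty\|\rho\|_q$, it follows that $\int_0^1\|h_{r,t}-c_\theta\rho\|_q^q\,dr\to0$.

In view of \eqref{eq:avg} and H\"older's inequality, the right side of \eqref{eq:test} at $t=t_j$ equals $\sqrt2\,c_\theta\int\rho\,e\cdot\nabla f_{t_j}\,d\mu+o(1)$. The left side is at most $N_{p,t}(f)\|Y_t\|_q$. By \eqref{eq:three} with $r=1$ and Lemma~\ref{lem:CLT}, $\|Y_t\|_q\to\|\rho\|_q(E|\theta(Z)|^q)^{1/q}$. Therefore
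\[
\sqrt2\,E(Z\theta(Z))\int_X\rho\,e\cdot V\,d\mu\le\ell\,\|\rho\|_q\,(E|\theta(Z)|^q)^{1/q}.
\]
Let $\theta(z)$ tend to $|z|^{p-1}\operatorname{sgn}z$ in $L^q$ of the Gaussian measure, and then let $R\to\infty$. We find
\[
\gamma_p\int_X|\nabla g_i|^{p-2}\nabla g_i\cdot V\,d\mu\le\ell\,\|\nabla g_i\|_p^{p-1}.
\]
As $i\to\infty$ this becomes $\gamma_p\|V\|_p^p\le\ell\|V\|_p^{p-1}$. The proof of \eqref{eq:lower} is complete.

\subsection{Under the pseudo-Poincar\'e inequality, \texorpdfstring{$\cS^p(X)\subset\B^{p,1/2}(X)$}{the second inclusion}}\label{sec:upper}

The case $p\ge2$ is contained in Proposition~\ref{prop:core}.

\subsubsection{The case \texorpdfstring{$p=1$}{p=1}}

\begin{proposition}\label{prop:up1}
Fix $t>0$, and suppose that \eqref{eq:PP} holds at time $t$ with $p=1$ for all $g\in\cD$. Then $N_{1,t}(f)\le K\|Df\|_1+K'\|f\|_1$ for all $f\in BV(X)$.
\end{proposition}

\begin{proof}
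It suffices to treat $f\in\cD$. For $\eps>0$ and $k\in\mathbb Z$ let $g_k=\int_0^f\one_{[k\eps,(k+1)\eps]}(a)\,da$. Then $g_k\in\cD$, $\sum_k|g_k|=|f|$ and $\sum_k|\nabla g_k|=|\nabla f|$. The values of $g_k$ lie in an interval of length $\eps$; call its midpoint $c_k$. Since $g_k-P_tg_k$ has integral zero, \eqref{eq:L2} gives
\[
\|\Delta_tg_k\|_2^2=2\int_X(g_k-P_tg_k)(g_k-c_k)\,d\mu\le\eps\|g_k-P_tg_k\|_1 .
\]
Counting the intervals $[k\eps,(k+1)\eps]$ that lie between $f(\omega_0)$ and $f(\omega_t)$, we see that $\sum_k|\Delta_tg_k|^2\ge\eps(|\Delta_tf|-2\eps)_+$. Hence $\E(|\Delta_tf|-2\eps)_+\le\sqrt t\,(K\|\nabla f\|_1+K'\|f\|_1)$. Let $\eps\to0$.
\end{proof}

\subsubsection{The case \texorpdfstring{$1<p<2$}{1<p<2}}

We will bound $N_{p,t}(f)^p$ by the energy of $f$ plus $\frac12N_{p,nt}(f)^p$, for a large fixed $n$. The pseudo-Poincar\'e inequality controls the increments of $f$ that are comparable to a prescribed function, at a cost given by the gradient of that function (Lemma~\ref{lem:band}). We then construct a slowly varying function that dominates most increments (Lemma~\ref{lem:weight}).

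Throughout this part $1<p<2$, the inequality $\PP_p(K,K')$ is assumed, and $c,C$ denote positive constants that depend only on $p$. Put
\[
Q(g)=K^p\|\nabla g\|_p^p+(K')^p\|g\|_p^p,\qquad\text{so that}\quad\|g-P_sg\|_p^p\le2s^{p/2}Q(g)\quad\text{for }g\in\cD .
\]
We begin with an inequality of Marchaud type.

\begin{lemma}\label{lem:Marchaud}
For $g\in\cD$ and $t>0$, we have $\|\Delta_tg\|_2^2\le Ct^{p/2}\|g\|_\infty^{2-p}Q(g)$.
\end{lemma}

\begin{proof}
For $\lambda>0$, restricting the integral below to $s\ge\max\{t,1/\lambda\}$ shows that
\[
1-e^{-t\lambda}\le\min\{1,t\lambda\}\le3t\int_t^\infty(1-e^{-s\lambda})^2\,\frac{ds}{s^2}.
\]
By \eqref{eq:L2} and the spectral theorem,
\[
\|\Delta_tg\|_2^2\le6t\int_t^\infty\|g-P_sg\|_2^2\,\frac{ds}{s^2}\le12t\,(2\|g\|_\infty)^{2-p}Q(g)\int_t^\infty s^{p/2-2}\,ds .
\]
Since $p<2$, the last integral equals $Ct^{p/2-1}$.
\end{proof}

\begin{lemma}\label{lem:band}
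Let $f\in\cD$, $0\le\delta\in\cF$, $\Lambda=\delta^{2/p}$ and $\eta,t>0$. Then
\begin{multline*}
\E\big(|\Delta_tf|^p\,;\ \eta\Lambda(\omega_t)<|\Delta_tf|\le2\eta\Lambda(\omega_t)\big)\\
\le Ct^{p/2}\Big(K^p\|\nabla f\|_p^p+\eta^pK^p\|\delta\|_2^{2-p}\|\nabla\delta\|_2^p+\eta^p(K')^p\|\delta\|_2^2\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Fix a smooth $\chi$ with $\one_{[1,2]}\le\chi\le\one_{[1/2,4]}$. For $k\in\mathbb Z$ set
\[
g_k=2^k\chi(2^{-k}\eta\Lambda)\exp(i2^{-k-1}f),\qquad F_k=\{2^{k-1}\le\eta\Lambda\le2^{k+2}\}.
\]
By the chain rule, the real and imaginary parts of $g_k$ belong to $\cD$, and
\[
|g_k|\le2^k\one_{F_k}\le2\eta\Lambda\one_{F_k},\qquad|\nabla g_k|\le C\big(|\nabla f|+\eta\,\delta^{2/p-1}|\nabla\delta|\big)\one_{F_k}.
\]
On the event in the statement we have $\Lambda(\omega_t)>0$, so there is $k$ with $2^k\le\eta\Lambda(\omega_t)<2^{k+1}$. Then $|g_k(\omega_t)|=2^k$, and $g_k(\omega_0)$ lies on a ray from the origin that makes the angle $2^{-k-1}|\Delta_tf|\in[1/2,2]$ with $g_k(\omega_t)$. Consequently $|\Delta_tg_k|\ge2^k\sin(1/2)$, and so $|\Delta_tf|^p\le C2^{k(p-2)}|\Delta_tg_k|^2$. By Lemma~\ref{lem:Marchaud}, the expectation to be estimated is at most
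\[
C\sum_k2^{k(p-2)}\|\Delta_tg_k\|_2^2\le Ct^{p/2}\sum_k\big(Q(\operatorname{Re}g_k)+Q(\operatorname{Im}g_k)\big).
\]
Each point lies in at most four of the sets $F_k$. It remains to note that $\|\Lambda\|_p^p=\|\delta\|_2^2$ and that $\int\delta^{2-p}|\nabla\delta|^p\,d\mu\le\|\delta\|_2^{2-p}\|\nabla\delta\|_2^p$.
\end{proof}

The next lemma does not use the pseudo-Poincar\'e inequality.

\begin{lemma}\label{lem:weight}
Let $f\in L^p$ and $t>0$, let $n\ge2$ be an integer, and put $m=\|\Delta_{nt}f\|_p^p+n^p\|f-P_tf\|_p^p$. There is $0\le\delta\in\cF$ such that
\begin{equation}\label{eq:delta}
\|\delta\|_2^2\le Cm,\qquad\|\nabla\delta\|_2^2\le\frac{Cm}{nt},
\end{equation}
and such that, with $\Lambda=\delta^{2/p}$, for all $0<\eta\le1$,
\begin{equation}\label{eq:tail}
\E\big(|\Delta_tf|^p\,;\ |\Delta_tf|>\eta\Lambda(\omega_t)\big)\le C\eta^{p-2}\,\frac mn .
\end{equation}
\end{lemma}

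\begin{proof}
\textbf{Step 1:} We introduce a discounted square function. Let $d_k=f(\omega_{kt})-f(\omega_{(k-1)t})$ and $\cG_k=\sigma(\omega_0,\omega_t,\dots,\omega_{kt})$. The variables $d_k-(P_tf-f)(\omega_{(k-1)t})$ are martingale differences. The sum of the first $n$ of them has $L^p$ norm at most $\|\Delta_{nt}f\|_p+n\|P_tf-f\|_p$. Burkholder's square function inequality and the triangle inequality therefore give
\[
\E\Big(\sum_{k=1}^nd_k^2\Big)^{p/2}\le Cm .
\]
Let $a=1-1/n$ and define the nonincreasing sequence
\[
G_k=\Big(\sum_{j\ge k}a^{4j/p}\,d_{j+1}^2\Big)^{p/4},\qquad k\ge0 .
\]
Split the sum defining $G_0$ into blocks of length $n$. Since $x\mapsto x^{p/2}$ is subadditive and $a^n\le e^{-1}$, stationarity gives $\E G_0^2\le Cm\sum_{l\ge0}a^{2nl}\le Cm$.

\medskip\noindent\textbf{Step 2:} We define $\delta$. Let $h(x)=\E_xG_0$, so that $h\ge0$ and $\|h\|_2^2\le Cm$. The variable $G_k$ is $a^k$ times $G_0$ evaluated on the path shifted by $kt$. Hence
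\[
a^kh(\omega_{kt})=\E(G_k\mid\cG_k)\le\E(G_0\mid\cG_k),\qquad
\E\big((G_k-G_{k+1})\,a^kh(\omega_{kt})\big)=a^{2k}\langle h-aP_th,h\rangle .
\]
We sum over $k$ and use Doob's inequality, as in the classical energy estimate for potentials:
\[
\frac{\langle h-aP_th,h\rangle}{1-a^2}\le\E\Big(G_0\sup_k\E(G_0\mid\cG_k)\Big)\le2\,\E G_0^2 .
\]
As $1-a^2\le2/n$ and $\langle P_th,h\rangle\ge0$, this yields $\langle h-P_th,h\rangle\le Cm/n$. Set $\delta=P_th$. By the spectral theorem, both $t\|\nabla\delta\|_2^2$ and $\|h-\delta\|_2^2$ are at most $\langle h-P_th,h\rangle$. This proves \eqref{eq:delta}, and also $\|h-\delta\|_2^2\le Cm/n$.

\medskip\noindent\textbf{Step 3:} We prove \eqref{eq:tail}. Note that $d_1=\Delta_tf$, and put $y=(|d_1|/\eta)^{p/2}$. The event in \eqref{eq:tail} is $\Omega=\{\delta(\omega_t)<y\}$. On $\Omega\cap\{h(\omega_t)>2y\}$ we have $|d_1|^p\le y^2\le|h-\delta|^2(\omega_t)$, so this part contributes at most $Cm/n$.

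The remaining part $\Omega'=\Omega\cap\{h(\omega_t)\le2y\}$ belongs to $\cG_1$, and on it $\E(G_1\mid\cG_1)\le2y$. By Markov's inequality, on $\Omega'$ the event $\{G_1\le4y\}$ has conditional probability at least $1/2$ given $\cG_1$. When it occurs, $G_1^{4/p}\le C\eta^{-2}d_1^2$. Since $G_0^{4/p}=d_1^2+G_1^{4/p}$, concavity then gives
\[
G_0^2-G_1^2\ge\frac p2\,d_1^2\,\big(d_1^2+G_1^{4/p}\big)^{p/2-1}\ge c\,\eta^{2-p}|d_1|^p .
\]
Therefore
\[
\E\big(|d_1|^p;\Omega'\big)\le C\eta^{p-2}\,\E(G_0^2-G_1^2)=C\eta^{p-2}(1-a^2)\,\E G_0^2\le C\eta^{p-2}\frac mn .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:upper}
Let $1<p<2$ and assume $\PP_p(K,K')$. There is a constant $C_{p,K}$, depending only on $p$ and $K$, such that for all $f\in W^{1,p}(X)$,
\[
\|f\|_{p,1/2}\le C_{p,K}\big(K\|Df\|_p+K'\|f\|_p\big).
\]
\end{theorem}

\begin{proof}
It suffices to treat $f\in\cD$. Let $n\ge2$ and $0\le I<J$ be integers to be chosen. Given $t>0$, take $m$, $\delta$ and $\Lambda$ from Lemma~\ref{lem:weight}. We split $\E|\Delta_tf|^p$ according to the size of $|\Delta_tf|$.
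\begin{itemize}
\item The event $|\Delta_tf|\le2^{-J}\Lambda(\omega_t)$ contributes at most $C2^{-Jp}m$, by \eqref{eq:delta}.
\item The event $|\Delta_tf|>2^{-I}\Lambda(\omega_t)$ contributes at most $C2^{I(2-p)}m/n$, by \eqref{eq:tail}.
\item The rest is covered by the events of Lemma~\ref{lem:band} with $\eta=2^{-j}$, $I<j\le J$. By \eqref{eq:delta}, together they contribute at most
\[
Ct^{p/2}\Big(JK^p\|\nabla f\|_p^p+2^{-Ip}K^p(nt)^{-p/2}m+(K')^pm\Big).
\]
\end{itemize}
In the term $(K')^pm$ we use the bound $m\le Cn^p\|f\|_p^p$. After division by $t^{p/2}$ we obtain
\[
N_{p,t}(f)^p\le C\Big(2^{-Ip}K^p+2^{I(2-p)}n^{p/2-1}+2^{-Jp}n^{p/2}\Big)\frac m{(nt)^{p/2}}+C(J+n^p)Q(f).
\]
Choose first $I$, then $n$, and then $J$, depending only on $p$ and $K$, so that the coefficient of $m/(nt)^{p/2}$ is at most $1/2$. This is possible because $p<2$. The pseudo-Poincar\'e inequality gives $m/(nt)^{p/2}\le N_{p,nt}(f)^p+2n^{p/2}Q(f)$. Hence
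\[
N_{p,t}(f)^p\le\tfrac12N_{p,nt}(f)^p+C(J+n^p)Q(f)\qquad\text{for all }t>0 .
\]
By \eqref{eq:trivial}, $N_{p,n^kt}(f)\to0$ as $k\to\infty$. Iterating the last inequality gives $N_{p,t}(f)^p\le2C(J+n^p)Q(f)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Part 1 was proved in Section~\ref{sec:lower}. Together with it, Propositions~\ref{prop:core} and~\ref{prop:up1} and Theorem~\ref{thm:upper} give (b)$\Rightarrow$(c)$\Rightarrow$(a) and (b$'$)$\Rightarrow$(a$'$).

Assume (a). By \eqref{eq:trivial}, the operators $f\mapsto t^{-1/2}(f-P_tf)$ from the Banach space $\cS^p(X)$ to $L^p$ are bounded and form a pointwise bounded family. The uniform boundedness principle gives (b).

Let $p>1$ and assume (c). By \eqref{eq:lower}, to prove (d) we need only bound the upper limit when $\|Df\|_p<\infty$. Take $f_k\in\cD_p$ with $f_k\to f$ in $L^p$ and $\limsup_k\|\nabla f_k\|_p\le\|Df\|_p$. By reflexivity and Mazur's lemma we may arrange that $\nabla f_k$ converges in $L^p(X;\ell^2)$. Then $\|D(f-f_k)\|_p\le\lim_l\|\nabla(f_l-f_k)\|_p\to0$, so $\|f-f_k\|_{p,1/2}\to0$ by (c). Proposition~\ref{prop:core} gives
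\[
\limsup_{t\to0}N_{p,t}(f)\le\gamma_p\|\nabla f_k\|_p+\|f-f_k\|_{p,1/2},
\]
and (d) follows on letting $k\to\infty$. Conversely, (d) and \eqref{eq:trivial} imply (a). This proves part 2.

The implication (a$'$)$\Rightarrow$(c$'$) follows from \eqref{eq:lower}, and (c$'$)$\Rightarrow$(b$'$) follows from Proposition~\ref{prop:core} and \eqref{eq:trivial}. This proves part 3. Finally, for $p\ge2$, Proposition~\ref{prop:core} and \eqref{eq:trivial} give (b$'$), which implies all the other conditions. \qed

\section{Applications and counterexamples}

\subsection{The limit formula on \texorpdfstring{$\mathrm{RCD}(\kappa,\infty)$}{RCD} spaces}

On an $\mathrm{RCD}(\kappa,\infty)$ space, $\|Df\|_1$ is the usual total variation, and $\|Df\|_p^p$ is the Cheeger $p$-energy for $p>1$. For $p\le2$ this follows as in Remark~\ref{rem:same} from the density in energy of Lipschitz functions \cite{AGS}. For $p>2$ it follows from the independence of the weak gradient on the exponent \cite{GH}. The next result was proved for $\mathrm{RCD}(\kappa,N)$ spaces with $N<\infty$ in \cite{BPP}, by blow-up arguments.

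\begin{theorem}
Let $X$ be an $\mathrm{RCD}(\kappa,\infty)$ space, $\kappa\in\R$. For every $1\le p<\infty$ and $f\in L^p(X)$,
\[
\lim_{t\to0}N_{p,t}(f)=\gamma_p\|Df\|_p .
\]
If $\kappa\ge0$, then also $\|f\|_{1,1/2}=\frac2{\sqrt\pi}\|Df\|_1$ for every $f\in L^1(X)$.
\end{theorem}

\begin{proof}
De Ponti and Mondino \cite[Section 3]{DM} proved that, for $\varphi\in L^2\cap L^\infty$,
\[
\|\nabla P_t\varphi\|_\infty\le\Big(\frac{2\kappa}{\pi(e^{2\kappa t}-1)}\Big)^{1/2}\|\varphi\|_\infty ,
\]
where the constant is $(\pi t)^{-1/2}$ if $\kappa=0$. Thus \eqref{eq:wBE} holds for $t\le1$, and Corollary~\ref{cor:wBE} settles the case $p>1$. By \eqref{eq:dual}, inequality \eqref{eq:PP} holds for $p=1$ at time $t$ with $K'=0$ and a constant $K(t)$ that tends to $2/\sqrt\pi$ as $t\to0$. If $\kappa\ge0$, then $K(t)\le2/\sqrt\pi$ for all $t$. Now combine Proposition~\ref{prop:up1} with \eqref{eq:lower}.
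\end{proof}

\subsection{Weighted lines}

In the following examples $X=\R$, $d\mu=w\,dx$ and $\cE(f,f)=\int|f'|^2\,d\mu$, where $w$ is a Muckenhoupt $A_2$ weight. An $A_p$ weight on $\R$ is doubling and supports a $p$-Poincar\'e inequality \cite{BBK}. These spaces therefore belong to the setting of \cite{ABCRST2}, and \cite[Proposition 4.2]{ABCRST2} gives
\begin{equation}\label{eq:metric}
\|f\|_{p,1/2}^p\simeq\sup_{r>0}\int_\R\int_{B(x,r)}\frac{|f(x)-f(y)|^p}{r^p\,\mu(B(x,r))}\,d\mu(y)\,d\mu(x).
\end{equation}

\begin{example}[Doubling and the $2$-Poincar\'e inequality do not suffice for any $p<2$]
Given $1\le p<2$, choose $a$ with $p-1<a<1$. Let $\Sigma=\{0\}\cup\{2^k:k\in\mathbb Z\}$ and $w=\operatorname{dist}(\cdot,\Sigma)^a$. In an interval of length $r$, the points within $\eps r$ of $\Sigma$ have Lebesgue measure at most $C\eps r\log(2/\eps)$, for $0<\eps\le1$. So the average of $1/w$ over the interval is at most $Cr^{-a}$. If the interval is within distance $r$ of $\Sigma$, then $w\le(2r)^a$ on it; otherwise $w$ is comparable to a constant on it. Hence $w\in A_2$.

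Let $f_k=\one_{(2^{-k},2^{1-k})}$. Replacing its two jumps by linear pieces of width $\eps$ costs $p$-energy $O(\eps^{1+a-p})$, so $\|Df_k\|_p=0$. On the other hand, $w(2x)=2^aw(x)$, and scaling gives
\[
\frac{\|f_k\|_{p,1/2}}{\|f_k\|_p}=2^k\,\frac{\|f_0\|_{p,1/2}}{\|f_0\|_p}\longrightarrow\infty .
\]
Thus condition (c) of Theorem~\ref{thm:main} fails, and $\B^{p,1/2}(X)$ is a proper subspace of $\cS^p(X)$.
\end{example}

\begin{example}[Neither the weak Bakry-\'Emery condition nor the $1$-Poincar\'e inequality is necessary]
Let $w=|x|^a$ with $0<a<1$. We claim that (a$'$) holds if and only if $p\ne1+a$. By Theorem~\ref{thm:main} and Remark~\ref{rem:same}, it is enough to consider $p<2$ and compactly supported Lipschitz functions $f$.

If $p>1+a$, then $w\in A_p$, and the $p$-Poincar\'e inequality bounds \eqref{eq:metric} by $C\int|f'|^p\,d\mu$. If $p<1+a$, the same bound holds for the part of \eqref{eq:metric} where $|x|\ge2r$, since there $w$ is comparable to a constant on $B(x,r)$. By Hardy's inequality, the part where $|x|<2r$ is at most
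\[
Cr^{-p}\int_{|x|<3r}|f|^p\,d\mu\le C\int_\R|f|^p|x|^{a-p}\,dx\le C\int_\R|f'|^p\,d\mu .
\]
If $p=1+a$, let $f$ equal $1$ on $[1,2]$, vanish outside $[1/R,2R]$, and be affine in $\log x$ on the two remaining intervals. Then $\int|f'|^p\,d\mu=2(\log R)^{1-p}\to0$ as $R\to\infty$, while the term $r=3$ in \eqref{eq:metric} stays bounded below. This proves the claim.

In particular $\B^{1,1/2}(X)=BV(X)$ with comparable seminorms. However, \eqref{eq:wBE} fails by Corollary~\ref{cor:wBE}, and Lipschitz approximations of $\one_{(0,\infty)}$ violate the $1$-Poincar\'e inequality. The example also shows that the exponents satisfying (a$'$) need not form an interval.
\end{example}

\begin{example}[The limit formula can fail for $p=1$]
Let $w=1$ on $(-\infty,0)$ and $w=2$ on $[0,\infty)$. The diffusion is a skew Brownian motion. With $k_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$, its transition kernel is
\[
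p_t(x,dy)=\big(k_t(x-y)+\tfrac13\operatorname{sgn}(y)\,k_t(|x|+|y|)\big)\,dy .
\]
Differentiating in $x$ shows that \eqref{eq:wBE} holds. For $f=\one_{(0,1)}$ we have $\|Df\|_1=1+2$. Since $\int_{-\infty}^0\int_0^\infty k_t(x-y)\,dy\,dx=\sqrt{t/\pi}$, the kernel gives $N_{1,t}(f)\to\gamma_1(\frac43+2)$. So (d) does not follow from (a) when $p=1$, even under all the hypotheses of \cite[Theorem 4.4]{ABCRST2}. A similar phenomenon for metric mollifiers was found in \cite{LPZ}.
\end{example}

\begin{thebibliography}{99}

\bibitem{AB21} P. Alonso Ruiz and F. Baudoin. Gagliardo-Nirenberg, Trudinger-Moser and Morrey inequalities on Dirichlet spaces. arXiv:2001.06157.

\bibitem{AB23} P. Alonso Ruiz and F. Baudoin. Yet another heat semigroup characterization of BV functions on Riemannian manifolds. \emph{Ann. Fac. Sci. Toulouse Math.} 32 (2023), 577--606.

\bibitem{ABC} P. Alonso Ruiz, F. Baudoin and L. Chen. Weak monotonicity, critical exponents, and Gagliardo-Nirenberg inequalities on weighted graphs. arXiv:2611.34017.

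\bibitem{ABCRST1} P. Alonso-Ruiz, F. Baudoin, L. Chen, L. Rogers, N. Shanmugalingam and A. Teplyaev. Besov class via heat semigroup on Dirichlet spaces I: Sobolev type inequalities. \emph{J. Funct. Anal.} 278 (2020). arXiv:1811.04267.

\bibitem{ABCRST2} P. Alonso-Ruiz, F. Baudoin, L. Chen, L. Rogers, N. Shanmugalingam and A. Teplyaev. Besov class via heat semigroup on Dirichlet spaces II: BV functions and Gaussian heat kernel estimates. \emph{Calc. Var. Partial Differential Equations} 59 (2020). arXiv:1811.11010.

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. Metric measure spaces with Riemannian Ricci curvature bounded from below. \emph{Duke Math. J.} 163 (2014).

\bibitem{BBK} J. Bj\"orn, S. Buckley and S. Keith. Admissible measures in one dimension. \emph{Proc. Amer. Math. Soc.} 134 (2006).

\bibitem{Borell} C. Borell. Geometric bounds on the Ornstein-Uhlenbeck velocity process. \emph{Z. Wahrsch. Verw. Gebiete} 70 (1985).

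\bibitem{BH} N. Bouleau and F. Hirsch. \emph{Dirichlet Forms and Analysis on Wiener Space}. De Gruyter, 1991.

\bibitem{BPP} C. Brena, E. Pasqualetto and A. Pinamonti. Sobolev and BV functions on RCD spaces via the short-time behaviour of the heat kernel. arXiv:2212.03910.

\bibitem{DM} N. De Ponti and A. Mondino. Sharp Cheeger-Buser type inequalities in $\mathrm{RCD}(K,\infty)$ spaces. \emph{J. Geom. Anal.} 31 (2021).

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}, second edition. De Gruyter, 2011.

\bibitem{GT} N. Garofalo and G. Tralli. A universal heat semigroup characterisation of Sobolev and BV spaces in Carnot groups. arXiv:2205.04574.

\bibitem{GH} N. Gigli and B.-X. Han. Independence on $p$ of weak upper gradients on RCD spaces. \emph{J. Funct. Anal.} 271 (2016).

\bibitem{LPZ} P. Lahti, A. Pinamonti and X. Zhou. A characterization of BV and Sobolev functions via nonlocal functionals in metric spaces. \emph{Nonlinear Anal.} 241 (2024).

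\bibitem{Ledoux} M. Ledoux. A simple analytic proof of an inequality by P. Buser. \emph{Proc. Amer. Math. Soc.} 121 (1994).

\bibitem{LZ} T. Lyons and W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988).

\bibitem{MR} Z.-M. Ma and M. R\"ockner. \emph{Introduction to the Theory of (Non-Symmetric) Dirichlet Forms}. Springer, 1992.

\bibitem{MMS} N. Marola, M. Miranda Jr. and N. Shanmugalingam. Characterizations of sets of finite perimeter using heat kernels in metric spaces. \emph{Potential Anal.} 45 (2016).

\bibitem{MPPP} M. Miranda Jr., D. Pallara, F. Paronetto and M. Preunkert. Short-time heat flow and functions of bounded variation in $\R^N$. \emph{Ann. Fac. Sci. Toulouse Math.} 16 (2007).

\bibitem{MN} E. Mossel and J. Neeman. Robust optimality of Gaussian noise stability. \emph{J. Eur. Math. Soc.} 17 (2015).

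\bibitem{NPSS} A. Naor, Y. Peres, O. Schramm and S. Sheffield. Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces. \emph{Duke Math. J.} 134 (2006).

\bibitem{Neeman} J. Neeman. Testing surface area with arbitrary accuracy. In \emph{Proceedings of the 46th ACM Symposium on Theory of Computing}, 2014.

\end{thebibliography}

\end{document}
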